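\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lw}{lw}

\begin{document}

\title[Scott's inequality for periodic point sets]{Scott's inequality for the hexagonal tiling and other periodic point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a convex $v$-gon spanned by vertices of the regular hexagonal tiling, with $i\geq1$ vertices of the tiling in its interior and $b$ on its boundary. We show that $b\leq 3i+10-v$, which settles the conjecture $b\leq 3i+7$ of Wei and Ding. We then decide which periodic planar point sets admit an inequality of this kind and compute the optimal slope. As an application, we find the exact bound for each of the eleven Archimedean tilings.
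\end{abstract}

\maketitle

\section{Introduction}

Given a discrete set $S\subseteq\R^2$, an \emph{$S$-polygon} is a two-dimensional convex hull of finitely many points of $S$. We write $v$ for its number of vertices, and $i$ and $b$ for the numbers of points of $S$ in its interior and on its boundary. Two $S$-polygons are \emph{equivalent} if an affine automorphism preserving $S$ maps one to the other. For $i\geq1$, let $\beta_S(i)$ be the supremum of $b$ over all $S$-polygons with $i$ interior points. For $S=\Z^2$, Scott \cite{Sco76} found $\beta_S(1)=9$ and $\beta_S(i)=2i+6$ for $i\geq2$. The refinement $b\leq 2i+10-v$ was conjectured by Coleman \cite{Col78} and proved by Ko{\l}odziejczyk and Olszewska \cite{KO07}.

Now let $H$ be the vertex set of the regular hexagonal tiling. Pick-type formulas and other relations for $H$-polygons were studied in \cite{DKR88,Kol07}. Ko{\l}odziejczyk \cite{Kol04} showed $b\leq10$ for $H$-triangles with $i=1$. Wei and Ding \cite{WD08} extended this to $b\leq3i+7$ for all $H$-triangles with $i\geq1$, and conjectured the same bound for all $H$-polygons. We prove their conjecture in the stronger form of Coleman's inequality. Adding the centres of the hexagons to $H$ gives a lattice in which the centres have index three, so we may use coordinates with $H=\{(x,y)\in\Z^2 : 3\nmid y\}$.

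\begin{thm}\label{thm:hex}
Every $H$-polygon $P$ with $i\geq1$ satisfies
\[
b\ \leq\ 3i+10-v.
\]
In particular $b\leq3i+7$, with equality exactly when $P$ is equivalent to
\[
T_i\ :=\ \conv\bigl((0,-1),(3i+3,-1),(0,2)\bigr).
\]
For each $i\geq1$, the first bound is attained for $v=3,4,5,6$, and every value $3\leq b\leq3i+7$ occurs.
\end{thm}

Next we consider an arbitrary \emph{periodic set}, that is, a finite union of translates of a lattice. After an affine transformation it has the form $S=\{s_1,\dots,s_k\}+\Z^2$, with the $s_j$ distinct modulo $\Z^2$. Let $\varphi$ be a primitive integral linear form. For $y\in\varphi(S)$, we call the line $\{\varphi=y\}$ a \emph{row}. Its \emph{weight} $w(y)$ is the number of $j$ with $\varphi(s_j)-y\in\Z$. Set
\begin{equation}\label{eq:sigma}
\sigma(S)\ :=\ \sup\ \frac{w(y_0)}{w(y_1)}\cdot\frac{y_2-y_0}{y_2-y_1},
\end{equation}
where $\varphi$ runs through all primitive forms and $y_0<y_1<y_2$ through all triples of consecutive elements of $\varphi(S)$.

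\begin{thm}\label{thm:periodic}
Let $S\subseteq\R^2$ be a periodic set.
\begin{enumerate}
\item[(a)] If $S$ lies in no translate of a lattice, then $\beta_S(i)=\infty$ for all $i\geq1$.
\item[(b)] Otherwise, the quotient in \eqref{eq:sigma} takes finitely many values, $\beta_S(i)<\infty$ for all $i\geq1$, and $\beta_S(i)=\sigma(S)\,i+O(1)$ as $i\to\infty$.
\item[(c)] We have $\sigma(S)\geq2$, with equality exactly when $S$ is a translate of a lattice.
\end{enumerate}
\end{thm}

The finiteness of $\beta_S(i)$ in (b) also follows from the volume bound of Lagarias and Ziegler \cite{LZ91}; the new point is the exact slope. The best known periodic sets are the vertex sets of the eleven Archimedean tilings, for which theorems of Pick and Blichfeldt type are available \cite{DR87,SY17}. For these sets we determine $\beta_S$ exactly.

\begin{thm}\label{thm:arch}
Let $S$ be the vertex set of an Archimedean tiling and $i\geq1$. Then $\beta_S(i)$ is as follows, the first line being Scott's theorem:
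\[
\begin{array}{l|l}
\text{tiling} & \beta_S(i)\\ \hline
3^6,\ \ 4^4 & 9 \text{ if } i=1,\ \ 2i+6 \text{ if } i\geq2\\
6^3,\ \ 3^4.6 & 3i+7\\
3.6.3.6 & 4i+8\\
3^3.4^2,\ \ 3^2.4.3.4,\ \ 3.4.6.4,\ \ 4.8^2,\ \ 3.12^2,\ \ 4.6.12 & \infty
\end{array}
\]
\end{thm}

Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:hex} and~\ref{thm:periodic}, and Section~\ref{sec:arch} treats the Archimedean tilings. We work with the convex hull of the interior lattice points, as in \cite{HS09,Cas12}. Thin polygons are estimated row by row, as Bohnert and Springer \cite{BS24} do for rational polygons.

\section{Proofs of Theorems 1.1 and 1.2}\label{sec:proofs}

Let $P$ be a lattice polygon with $B$ boundary and $I\geq1$ interior points in $\Z^2$, and let $Q$ be the convex hull of the latter. We write $\per(Q)$ for the sum of the lattice lengths of the edges of $Q$. Here a segment has two edges, one for each side, and a point has none. Let $\Delta$ denote the standard lattice triangle. The following lemma is essentially known, see \cite{HS09,Cas12}. We include a proof in the form we need.

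\begin{lemma}\label{lem:hull}
In this situation, the following hold.
\begin{enumerate}
\item[(i)] $B+v\leq12+\per(Q)$. If $v=3$, the inequality is strict unless $P$ is unimodularly equivalent to some $d\Delta$.
\item[(ii)] If $\langle n,\cdot\rangle\geq h$ defines an edge of $Q$ and $n$ is primitive, then $\langle n,\cdot\rangle\geq h-1$ on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_1,\dots,n_r$ be the primitive ray generators, in cyclic order, of the minimal regular refinement of the inner normal fan of $P$. Then $n_{j-1}+n_{j+1}=a_jn_j$ with integers $a_j$ summing to $3r-12$, and $a_j\geq2$ unless $n_j$ is an edge normal of $P$; see \cite[\S\S2.5--2.6]{Ful93}. Put $h_j:=\min_P\langle n_j,\cdot\rangle$. The face of $P$ with normal $n_j$ has lattice length $\lambda_j=a_jh_j-h_{j-1}-h_{j+1}$.

We claim that $\lambda_j+a_j\geq2$. This is clear unless $n_j$ is an edge normal and $a_j\leq0$. In that case, suitable coordinates place $P$ in $\{y\geq0,\ 0\leq x\leq\lambda_j+a_jy\}$. An interior lattice point $(x,y)$ then gives $2\leq\lambda_j+a_jy\leq\lambda_j+a_j$.

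Replacing every $h_j$ by $h_j+1$ replaces $\lambda_j$ by $\lambda_j+a_j-2\geq0$. Hence the inequalities $\langle n_j,\cdot\rangle\geq h_j+1$ are all tight and define a possibly degenerate lattice polygon with these face lengths. Its lattice points are the interior lattice points of $P$, so it equals $Q$. This proves (ii), and summing the face lengths gives $\per(Q)=B+r-12$. Now (i) follows, because $r\geq v$, and $r=3$ only for the triangles $d\Delta$.
\end{proof}

With Section~\ref{sec:arch} in mind, we prove Theorem~\ref{thm:hex} in a slightly wider setting. Let $p$ be an odd prime, $\Lambda\subseteq\Z^2$ a sublattice of index $p$, and $S=\Z^2\setminus\Lambda$. We call the points of $\Lambda$ \emph{centres}. If the primitive direction of a lattice line lies in $\Lambda$, then all or none of its lattice points are centres. On any other lattice line, exactly every $p$-th lattice point is a centre.

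Let $P$ be an $S$-polygon with $i\geq1$, having $c$ interior and $c'$ boundary centres. Then $I=i+c$ and $B=b+c'$, so Lemma~\ref{lem:hull} gives
\begin{equation}\label{eq:basic}
b+v\ \leq\ 12+\per(Q)-c'.
\end{equation}

\begin{lemma}\label{lem:strip}
Suppose that $\Lambda=\Z\times p\Z$ and that $P$ projects onto the interval $[-1,2]$ of the $y$-axis. Then $b+v\leq3i+10$. If $v=3$ and equality holds, then $P$ is equivalent to $T_i$.
\end{lemma}

\begin{proof}
Let $[L_y,R_y]$ be the section of $P$ at height $y$, and $\ell_y$ its length. The numbers $L_{-1},R_{-1},L_2,R_2$ are integers. The line $y=0$ contains no point of $S$, so $i=\lceil R_1\rceil-\lfloor L_1\rfloor-1$. By convexity, the integers
\[
e_L:=L_{-1}+2L_2-3\lfloor L_1\rfloor,\qquad e_R:=3\lceil R_1\rceil-R_{-1}-2R_2
\]
are non-negative, and $e_L+e_R=3(i+1)-\ell_{-1}-2\ell_2$.

We collect the contributions to $b+v$. The point $(L_1,1)$ contributes at most $1$ unless it is a vertex, in which case it contributes $2$ and $e_L\geq1$. So it contributes at most $1+e_L$, and likewise $(R_1,1)$ contributes at most $1+e_R$. The bottom line contributes at most $\ell_{-1}+3$. The top line contributes $2$ if $\ell_2=0$ and $\ell_2+3$ otherwise, hence at most $2\ell_2+2$. Altogether,
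\[
b+v\ \leq\ \ell_{-1}+2\ell_2+e_L+e_R+7\ =\ 3i+10.
\]
If equality holds, then $P$ has a bottom edge. If moreover $v=3$, then $\ell_2=0$ and there is no vertex at height one, which forces $e_L=e_R=0$. Thus $\ell_{-1}=3i+3$ and $L_1\in\Z$. An integral horizontal shear and translation now map $P$ to $T_i$.
\end{proof}

\begin{lemma}\label{lem:thin}
Suppose that $\dim Q\leq1$. Then $b\leq3i+7$. If $p=3$ or $i\geq2$, then $b+v\leq3i+10$, and this is strict for $v=3$.
\end{lemma}

\begin{proof}
If $Q$ is a point, \eqref{eq:basic} gives $b+v\leq12$. Let $Q$ be a segment. Then $\per(Q)=2(i+c-1)$, and \eqref{eq:basic} becomes
\[
b+v\ \leq\ 3i+10+(2c-i-c').
\]
This is strict for $v=3$, since the interior lattice points of $d\Delta$ never span a segment. So we may assume $2c>i+c'$. Then $Q$ contains both a centre and a point of $S$. Hence on every lattice line parallel to $Q$, exactly every $p$-th lattice point is a centre. In particular, $i\geq(p-1)(c-1)$.

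For $p\geq5$, this leaves only $i=c=1$. Then $I=2$, and Scott's inequality gives $b\leq10$.

For $p=3$, we obtain $2c-2\leq i<2c-c'$. So either $c'=0$, or $c'=1$ and $i=2c-2\geq2$. By Lemma~\ref{lem:hull}(ii), $P$ lies between the two lattice lines adjacent to $Q$, so $v\leq6$. These two lines together carry at most $4+3c'$ lattice points of $P$, and the line through $Q$ carries at most two boundary points. Therefore $b\leq6+2c'$ and $b+v\leq12+2c'<3i+10$.
\end{proof}

\begin{lemma}\label{lem:fat}
Suppose that $\dim Q=2$. Then $b\leq3i+7$. If $p=3$ or $i\geq2$, then $b+v\leq3i+10$. If $p=v=3$, equality implies that $P$ is equivalent to $T_i$.
\end{lemma}

\begin{proof}
Let $m$ be the number of interior lattice points of $Q$, so that $\per(Q)=i+c-m$. Suppose first that
\begin{equation}\label{eq:goal}
2i+m\ \geq\ c+2.
\end{equation}
Then \eqref{eq:basic} gives $b+v\leq3i+10-c'$. For $p=v=3$, the equality $b+v=3i+10$ would force $c'=0$ and $P\cong d\Delta$ with $d\geq4$. But two edge directions of $d\Delta$ generate $\Z^2$, so one of them is not in $\Lambda$, and that edge contains a centre. Thus \eqref{eq:goal} implies all assertions. We now distinguish cases according to the position of the $c$ centres in $Q$. If $c\leq1$, then $i\geq2$ and \eqref{eq:goal} holds, so let $c\geq2$.

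\smallskip
\emph{Case 1: the centres in $Q$ are not collinear.} Let $C$ be their convex hull, with $i_C$ interior and $b_C$ boundary points in $S$. A triangulation of $C$ using all $c$ centres consists of $t\geq c-2$ triangles of area $p/2$. Subtracting Pick's formulas for $C$ in the lattices $\Z^2$ and $\Lambda$, we get $i_C+b_C/2=(p-1)t/2$. Since $i\geq i_C+b_C$ and $m\geq i_C$,
\[
2i+m\ \geq\ 3i_C+2b_C\ \geq\ \tfrac32(p-1)(c-2).
\]
This implies \eqref{eq:goal} unless $p=c=3$. In that case $C$ is a triangle of area $3/2$, and $(i_C,b_C)$ is $(1,0)$ or $(0,2)$. If $Q\neq C$, then $Q$ contains a further point of $S$, so $2i+m\geq5$ and \eqref{eq:goal} holds again. So let $Q=C$.

If $(i_C,b_C)=(0,2)$, then $Q$ has an edge of lattice length three and is unimodularly equivalent to $\conv((0,0),(3,0),(0,1))$. Lemma~\ref{lem:hull}(ii) gives $x\geq-1$ and $x+3y\leq4$ on $P$, so all vertices of $P$ have $y\leq1$. This is impossible, as $(0,1)$ is an interior point.

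If $(i_C,b_C)=(1,0)$, put the origin at the interior lattice point of $Q$. It has lattice distance one from all three edges, so $P\subseteq2Q$ by Lemma~\ref{lem:hull}(ii). The triangle $2Q$ has ten lattice points, four of which lie in $Q$. Hence $b\leq6$ and $b+v\leq12$.

\smallskip
\emph{Case 2: the centres in $Q$ lie on a line which meets $S$.} There are $p-1$ points of $S$ between consecutive centres, and $Q$ has a point of $S$ off the line. So $i\geq2c-1$, which gives \eqref{eq:goal}.

\smallskip
\emph{Case 3: the centres in $Q$ lie on a line which misses $S$.} Choose coordinates in which this line is $y=0$ and $\Lambda=\Z\times p\Z$. Then $Q$ contains a horizontal segment of length $c-1$.

Suppose that $Q$ has vertical width at least two. Then $\area(Q)\geq c-1$, and Pick's formula yields $m+i+c-2\geq2c-2$, that is, $m+i\geq c$. If $i$ were $1$, then $Q$ would be a triangle over a base on $y=0$ with $m=0$, contradicting $c\geq2$. Hence $i\geq2$, and \eqref{eq:goal} follows.

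Otherwise, after a reflection, the lattice points of $Q$ are $c$ centres on $y=0$ and $i$ points on $y=1$. Lemma~\ref{lem:hull}(ii) gives $y\geq-1$ on $P$, and for $i\geq2$ also $y\leq2$. For $i=1$, we may assume $Q=\conv((0,0),(c-1,0),(0,1))$. Then $x\geq-1$ and $x+(c-1)y\leq c$ on $P$. So $y\leq2$ on $P$, unless $c=2$ and $(-1,3)$ is a vertex. Whenever $y\leq2$ on $P$, Lemma~\ref{lem:strip} finishes the proof. In the remaining case $(-1,3)\in S$, so $p\geq5$. Moreover, $P$ lies in $\conv((-1,-1),(3,-1),(-1,3))$, which contains only eleven points of $S$. Thus $b\leq10=3i+7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hex}]
The two bounds and the uniqueness of $T_i$ are the case $p=3$ of Lemmas~\ref{lem:thin} and~\ref{lem:fat}. For $\varepsilon,\delta,\delta'\in\{0,1\}$, the convex hull of
\[
(0,2),\ (\varepsilon,2),\ (0,1),\ (i+1,1),\ (\delta,-1),\ (3i+3-2\varepsilon-\delta',-1)
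\]
has $i$ interior points, $v=3+\varepsilon+\delta+\delta'$ and $b=3i+10-v$. For $\varepsilon=\delta=\delta'=0$ it is $T_i$. Finally, the polygon
\[
\conv\bigl((0,2),(i+1,1),(0,-1),(b-4,-1)\bigr)
\]
realizes the pair $(i,b)$ for $4\leq b\leq3i+7$, and $\conv((0,2),(i,1),(-1,-1))$ realizes $(i,3)$.
\end{proof}

We now pass to a general periodic set $S=\{s_1,\dots,s_k\}+\Z^2$, translated so that $s_1=0$. It lies in a translate of a lattice if and only if all $s_j$ are rational. Lengths along a row are measured in units of its primitive direction vector. A segment of length $\ell$ in a row of weight $w$ then contains at most $w(\ell+1)$ points of $S$, and its relative interior contains at least $w(\ell-1)$. We abbreviate $w_j:=w(y_j)$.

\begin{lemma}\label{lem:rows}
Let $q$ be the quotient in \eqref{eq:sigma} for three consecutive rows, and let $i\geq1$ satisfy $q(i+1)>k$. Then $\beta_S(i)\geq q(i+1)-k$.
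\end{lemma}

\begin{proof}
In the middle row, segments joining a point of $S$ to its $(i+1)$-st successor have average length $(i+1)/w_1$. Let $J$ be such a segment of at least this length, and let $z\in S$ be a point in the row $y_2$. Projection from $z$ maps $J$ to a segment $J'$ in the row $y_0$ and multiplies its length by $(y_2-y_0)/(y_2-y_1)$. So $J'$ contains at least $q(i+1)-k>0$ points of $S$.

The convex hull of $z$, $J$ and $J'\cap S$ is an $S$-polygon which meets the middle row exactly in $J$. No other row meets its interior. Hence it has exactly $i$ interior points, and $J'\cap S$ lies on its boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
(a) Some $s_j$ has an irrational coordinate, say the first. For the primitive forms $\varphi=(n,1)$, the values $\varphi(s_j)$ are dense modulo $1$. So for any $0<\varepsilon<1/k$, some $\varphi$ has two consecutive rows at distance less than $\varepsilon$. One period of $\varphi(S)$ consists of at most $k$ gaps, one of which has length at least $1/k$. Passing from this gap to the next short one, we find consecutive rows with
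\[
\frac{y_1-y_0}{y_2-y_1}\ \geq\ (k\varepsilon)^{-1/k}.
\]
All weights lie between $1$ and $k$, so $\sigma(S)=\infty$. Lemma~\ref{lem:rows} now gives the claim.

\smallskip
(b) Let $S\subseteq\frac1N\Z^2$. The set $\varphi(S)$ and its weights depend only on $\varphi$ modulo $N$. So the quotient takes finitely many values, and Lemma~\ref{lem:rows} gives $\beta_S(i)\geq\sigma i-k$ for large $i$, where $\sigma:=\sigma(S)$. For consecutive rows, put $\theta:=(y_2-y_1)/(y_2-y_0)$. Applying \eqref{eq:sigma} to $\varphi$ and $-\varphi$, we get
\begin{equation}\label{eq:weights}
w_0\leq\sigma\theta w_1,\qquad w_2\leq\sigma(1-\theta)w_1.
\end{equation}
Hence $w_0+w_2\leq\sigma w_1$. Choosing a middle row of minimal weight shows $\sigma\geq2$.

Let $P$ be an $S$-polygon with $i\geq1$. Let $\lw(P)$ be its lattice width, the least length of $\varphi(P)$ over all primitive $\varphi$.

First suppose $\lw(P)\geq24N$, and set $K:=\frac12\operatorname{int}(P)$. By Hurkens' theorem \cite{Hur90}, a planar convex body of lattice width greater than $1+2/\sqrt3$ has an interior lattice point. So every translate of $K$ meets $\Z^2$, and $-K$ contains a measurable fundamental domain $F$ of $\Z^2$. Each $x\in K$ lies in $z+F$ for some $z\in\Z^2$, and then $z\in K+K=\operatorname{int}(P)$. Therefore
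\[
\area(P)/4\ =\ \area(K)\ \leq\ i.
\]
The centroid of $P$ has lattice distance at least $\lw(P)/3$ from the line through any edge. Coning the edges over the centroid gives $2\area(P)\geq\per(P)\lw(P)/3$. It follows that
\[
b\ \leq\ N\per(P)\ \leq\ \frac{24N}{\lw(P)}\,i\ \leq\ i\ \leq\ \sigma i.
\]

Now suppose $\lw(P)<24N$, and choose $\varphi$ attaining the width. Let $y_0<\dots<y_h$ be the rows meeting $P$, and let $\ell_0,\dots,\ell_h$ be the lengths of the sections. Then $\varphi(P)=[y_0,y_h]$ and $2\leq h\leq24N^2$, and
\[
b\ \leq\ w_0\ell_0+w_h\ell_h+2k+2h.
\]
Convexity gives $\ell_1\geq\theta\ell_0+(1-\theta)\ell_2$. Together with \eqref{eq:weights}, this yields $w_0\ell_0+w_2\ell_2\leq\sigma w_1\ell_1$. For $h=2$, we conclude that $w_0\ell_0+w_h\ell_h\leq\sigma(i+k)$. For $h\geq3$, we apply the same estimate at both ends and get
\[
w_0\ell_0+w_h\ell_h\ \leq\ \sigma(w_1\ell_1+w_{h-1}\ell_{h-1})\ \leq\ \sigma(i+2k).
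\]
In all cases, $b\leq\sigma i+2k(\sigma+1)+48N^2$.

\smallskip
(c) We have seen that $\sigma\geq2$. For a lattice, Scott's theorem and (b) give $\sigma=2$. Conversely, let $\sigma=2$. By the proof of (a), the $s_j$ generate a finite subgroup $G$ of $\R^2/\Z^2$. Fix $\varphi$. Since $w_0+w_2\leq2w_1$, both neighbours of a row of minimal weight have minimal weight, so all weights agree. Then \eqref{eq:weights} forces $\theta=1/2$, so the rows are equidistant. Thus the values $\varphi(s_j)$ are equidistributed over a finite subgroup of $\R/\Z$.

Every integral linear form $\xi$ is a multiple of a primitive one. Hence the average of $\exp(2\pi\sqrt{-1}\,\xi(s_j))$ over $j$ equals $1$ if $\xi$ is trivial on $G$, and $0$ otherwise. So the uniform measures on $\{s_1,\dots,s_k\}$ and on $G$ have the same Fourier coefficients. The two sets therefore coincide, and $S$ is a lattice.
\end{proof}

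\begin{rem}
For $H$, the three rows $y=-1,1,2$ have equal weight and give the quotient $3$. They are the rows which meet $T_i$. Gaps $1$ and $1/n$ with equal weights give the quotient $n+1$. This is the slope of the bound $b\leq(n+1)(i+1)+3$ for rational polygons of denominator $n\geq2$ in \cite{BS24}, whose extremal triangle has the shape used in Lemma~\ref{lem:rows}.
\end{rem}

\section{Archimedean tilings}\label{sec:arch}

The vertex sets of $3^6$ and $4^4$ are lattices. The tilings $6^3$, $3^4.6$ and $3.6.3.6$ turn into $3^6$ when each hexagon is cut into six triangles. Their vertex sets are therefore of the form $\Z^2\setminus\Lambda$, where $\Lambda$ consists of the centres of the hexagons. For $6^3$ and $3^4.6$ the index of $\Lambda$ is $3$ and $7$ respectively, and for $3.6.3.6$ we have $\Lambda=2\Z^2$.

\begin{proof}[Proof of Theorem~\ref{thm:arch}]
For $6^3$ and $3^4.6$, the bound $b\leq3i+7$ follows from Lemmas~\ref{lem:thin} and~\ref{lem:fat} with $p=3$ and $p=7$. In coordinates with $\Lambda=\Z\times p\Z$, it is attained by $T_i$.

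Let $S=\Z^2\setminus2\Z^2$. Of two consecutive lattice points on a line, at least one belongs to $S$. If $\dim Q\leq1$, this gives $I\leq2i+1$, and Scott's theorem yields $b\leq\max(9,2I+6)\leq4i+8$. If $\dim Q=2$, it gives $\per(Q)\leq2i$, and Lemma~\ref{lem:hull}(i) yields $b\leq2i+9<4i+8$. The rectangle $[-1,2i+1]\times[-1,1]$ has $i$ interior and $4i+8$ boundary points in $S$.

For the six remaining tilings, we apply Theorem~\ref{thm:periodic}(a). It suffices to find edge vectors $e,f,g$ such that $e,f$ are independent and $g\notin\Q e+\Q f$, since such vectors lie in no common lattice. In $3^3.4^2$, $3^2.4.3.4$ and $3.4.6.4$, a triangle shares an edge with a square, which gives $g=\frac12e+\frac{\sqrt3}{2}f$. The tilings $4.8^2$, $3.12^2$ and $4.6.12$ contain a regular octagon or dodecagon. Three consecutive edges of it satisfy $g=\sqrt2f-e$ or $g=\sqrt3f-e$.
\end{proof}

\begin{rem}
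For the tiling $3^4.6$, Lemmas~\ref{lem:thin} and~\ref{lem:fat} also give $b\leq3i+10-v$ when $i\geq2$. This refinement fails for $i=1$. Indeed, for $\Lambda=\{(x,y)\in\Z^2 : 7\mid x+3y\}$, the rectangle $[-1,2]\times[-1,1]$ has $(i,b,v)=(1,10,4)$.
\end{rem}

\end{document}
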